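# Shrinking targets for arbitrary invertible affine iterated function systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hausdorff dimension of path-dependent shrinking target sets on generic self-affine sets, for every invertible tuple of linear parts of norm less than 1/2 and every sequence of centres. The answer is a variational formula. For completely reducible tuples it reduces to the zero of a pressure, which extends a theorem of Koivusalo, Liao, Morris and Rams from almost every fixed centre to all moving centres. Without complete reducibility the pressure formula is false, already in the plane.

## 1. Introduction

### Setting

Let $T_1,\dots,T_N\in GL_d(\mathbb R)$, with $N\ge2$ and $\beta=\max_i\|T_i\|<1$. Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$, with shift $\sigma$. We write $x|t$ for the prefix of $x$ of length $\lfloor t\rfloor$. For a word $u=u_1\cdots u_n$, let $[u]$ be its cylinder and $T_u=T_{u_1}\cdots T_{u_n}$. The singular value function is given by
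$$\log\phi^s(u)=\sum_{k=1}^d r_k\log\|\wedge^kT_u\|.$$
Here $r_k=\max(0,1-|s-k|)$ if $0\le s\le d$. If $s>d$, then $r_d=s/d$ and the other weights vanish. The function $\phi^s$ is submultiplicative, and $\phi^{s+\delta}(u)\le\beta^{\delta|u|}\phi^s(u)$.

Let $\ell\ge0$ be an *asymptotically additive* function on finite words. This means that for each $\eta>0$ there is a continuous $f:\Sigma\to\mathbb R$ whose Birkhoff sums satisfy
$$\sup_x|\ell(x|n)-S_nf(x)|\le\eta n\quad\text{for all large }n.\tag{1}$$
Then $\ell(uv)=\ell(u)+\ell(v)+o(|uv|)$, and $\ell(\nu)=\lim\frac1n\int\ell(x|n)\,d\nu$ is a continuous affine function of the invariant measure $\nu$. Condition (1) holds whenever $\ell(uv)-\ell(u)-\ell(v)$ is bounded: take $f(x)=\ell(x|q)/q$ with $q$ large.

Fix arbitrary centres $\mathbf j_n\in\Sigma$ and numbers $q_n\ge0$. Put
$$\theta(u)=\mathbf j_{|u|}\big|\big(q_{|u|}+\ell(u)\big),\qquad R=\{x:\sigma^nx\in[\theta(x|n)]\text{ for infinitely many }n\},$$
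$$P^*(s)=\limsup_n\frac1n\log\sum_{|u|=n}\phi^s(u\,\theta(u)),\qquad s_0=\inf\{s:P^*(s)<0\}.$$
The *fixed-centre case* is $\mathbf j_n=\mathbf j$, $q_n=0$.

For $F\subset\Sigma$, let $\mathcal M^s(F)=\lim_n\inf\sum_i\phi^s(u_i)$, the infimum being over covers of $F$ by cylinders $[u_i]$ with $|u_i|\ge n$. Let $\dim_{\mathcal M}F=\inf\{s:\mathcal M^s(F)=0\}$. Clearly $\dim_{\mathcal M}R\le s_0$. Let $\pi_{\mathbf v}$ be the coding map of the system $\{T_i+v_i\}$. We use the following extension of the Falconer–Solomyak theorem.

**Theorem** (Feng–Lo–Ma [FLM, Theorem 1.4]). *Let $F\subset\Sigma$ be analytic. Then $\dim_H\pi_{\mathbf v}F\le\min(d,\dim_{\mathcal M}F)$ for all $\mathbf v\in\mathbb R^{Nd}$. If $\beta<1/2$, then for Lebesgue almost every $\mathbf v$ equality holds, and $\pi_{\mathbf v}F$ has positive Lebesgue measure if $\dim_{\mathcal M}F>d$.*

Since $R$ is a $G_\delta$ set, the problem is to compute $\dim_{\mathcal M}R$.

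### Previous results

A pressure formula for the generic dimension was known in the following cases. See [HHL] for a recent survey.

- Koivusalo and Ramírez [KR] treated a fixed centre, assuming $\phi^s(uv)\ge c\,\phi^s(u)\phi^s(v)$.
- Bárány and Troscheit [BT] treated arbitrary targets that do not depend on the path ($\ell=0$). They assumed that $\phi^s$ is quasi-multiplicative with connecting words of one fixed length. Mohammadpour and Park [MP] verified this hypothesis for further planar tuples.
- Koivusalo, Liao, Morris and Rams [KLMR] obtained the value $\min(d,s_0)$ for completely reducible tuples, that is, tuples which are block diagonalisable with irreducible blocks. Their centre is fixed and typical for an ergodic measure. Their $\ell$ is additive up to a bounded error and tends to infinity.

### New results

**Theorem A.** *For every tuple and all $(\mathbf j_n)$, $(q_n)$, $\ell$ as above, $\dim_{\mathcal M}R$ equals the number $s_*$ defined by the variational formula (4) below. Hence, if $\beta<1/2$,*
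$$\dim_H\pi_{\mathbf v}R=\min(d,s_*)\quad\text{for almost every }\mathbf v,$$
*and $\pi_{\mathbf v}R$ has positive Lebesgue measure for almost every $\mathbf v$ if $s_*>d$.*

**Theorem B.** *If the tuple is completely reducible, then $s_*=s_0$ for all $(\mathbf j_n)$, $(q_n)$ and $\ell$.*

A planar tuple that is not completely reducible has the form $T_i=\begin{pmatrix}a_i&b_i\\0&c_i\end{pmatrix}$ in some basis. For such a tuple and an ergodic measure $\mu$, put
$$f_1(x)=r_1\log|a_{x_1}|+r_2\log|a_{x_1}c_{x_1}|,\qquad f_2(x)=r_1\log|c_{x_1}|+r_2\log|a_{x_1}c_{x_1}|,$$
$$V_j(\nu)=h(\nu)+\int f_j\,d\nu,\qquad Z_j=\int f_j\,d\mu,$$
where $h$ denotes entropy.

**Theorem C.** *Consider the fixed-centre case, and let $\mu$ be ergodic. For every tuple, $s_*$ takes the same value for $\mu$-almost every $\mathbf j$. If $d=2$ and the tuple is not completely reducible, this value is the supremum of those $s$ for which there are invariant measures $\nu,\nu'$ and $\tau\ge0$ satisfying one of the following:*

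*(a) $V_j(\nu)+Z_j\ell(\nu)\ge0$ for $j=1$ or for $j=2$;*

*(b) $V_1(\nu)+Z_2\ell(\nu)\ge0$, and $V_1(\nu)+Z_j\ell(\nu)+\tau V_j(\nu')\ge0$ for both $j=1$ and $j=2$.*

**Theorem D.** *In the fixed-centre case let $\mathbf j=111\cdots$, $\ell(u)=|u|$ and*
$$T_1=\begin{pmatrix}(2/5)^4&0\\0&(5/8)^4\end{pmatrix},\quad T_2=\begin{pmatrix}(4/5)^4&0\\0&(5/64)^4\end{pmatrix},\quad T_3=T_2+\begin{pmatrix}0&b\\0&0\end{pmatrix}.$$
*If $0<b\le0.09$, then $\beta<1/2$ and*
$$s_*=\tfrac14<s_0=\tfrac14\log_2(1+\sqrt2).$$
*If $b=0$, then $s_*<1/4$.*

So complete reducibility cannot be dropped from the theorem of [KLMR]: in this example its conclusion fails for every translation vector. Nor can the formula be repaired by passing to the diagonal blocks.

The reason is that the pressure measures only the cost of one visit to the target. In a triangular system a visit can be made cheaper by moving from one diagonal block to another, and this move cannot be reversed. Formula (4) also requires that the system recover in time for the next visit.

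As in the works above, targets are cylinders and translations are generic. Our use of connecting words follows [F, BT, KLMR]. Passing to the identity component of the Zariski closure is an idea from [BM]. Variational formulas over time-dependent measures appear, for self-affine sponges, in [DS].

## 2. The formula

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

### A finite extension

Let $G\subset GL_d(\mathbb C)$ be the Zariski closure of the semigroup generated by the $T_i$. It is a group. Its identity component $G^0$ is an irreducible variety, and $H=G/G^0$ is finite. Choose representatives $g_\xi\in G$ for $\xi\in H$.

Form the graph with vertex set $H$ and an edge labelled $i$ from each $\xi$ to $\xi\,T_iG^0$. It is strongly connected. To a path $w$ from $\xi$ to $\xi'$ with label $u$ attach
$$A_w=g_\xi T_ug_{\xi'}^{-1}\in G^0.$$
Then $A_{ww'}=A_wA_{w'}$ and $\|\wedge^kA_w\|\asymp\|\wedge^kT_u\|$. For any $\xi,\xi'$, the matrices of paths from $\xi$ to $\xi'$ are Zariski dense in $G^0$, because the components of $G$ are open.

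Let $X=H\times\Sigma$ be the shift space of infinite paths. We identify $x\in\Sigma$ with the path starting at $1\in H$, and write $x[p,t]$ for its subpath between times $p$ and $t$. Functions of words are applied to paths through their labels.

### Chains

For $1\le k\le d$ let $\mathcal A=\mathcal A_k$ be the complex algebra spanned by $\wedge^kG^0$, with the operator norm. Put $B_w=\wedge^kA_w$ and $D=\binom dk$. We usually suppress $k$. By Wedderburn's theorem,
$$\mathcal A=J\oplus\bigoplus_a\mathcal S_a .$$
Here $J$ is the radical, $J^D=0$, and the $\mathcal S_a$ are mutually annihilating full matrix algebras whose units $e_a$ sum to $1$.

The projections $\rho_a:\mathcal A\to\mathcal S_a$ are homomorphisms. They are the irreducible constituents of $\wedge^k$ on $G^0$. Write $\rho_a(w)=\rho_a(B_w)$. Using the operator norm of the matrix algebra $\mathcal S_a$, put
$$\psi_a(w)=\log\|\rho_a(w)\|,\qquad\lambda_a(\nu)=\lim_n\frac1n\int\psi_a(y|n)\,d\nu(y)$$
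for invariant measures $\nu$ on $X$. Each $\psi_a$ is subadditive, and $|\psi_a(w)|\le C|w|$.

For a sequence $\gamma=(a_1,\dots,a_m)$, let $I_\gamma$ be the ideal spanned by $\mathcal Ae_{a_1}\mathcal A\cdots e_{a_m}\mathcal A$. Repeating an entry does not change $I_\gamma$, and deleting one can only enlarge it. A *chain* is a sequence of length $D$ with $I_\gamma\ne0$. Constant sequences are chains.

Two chains $\gamma,\gamma'$ are *compatible* if $I_\gamma I_{\gamma'}\neq0$. In that case put
$$\|B\|_{\gamma,\gamma'}=\sup\{\|YBY'\|:Y\in I_\gamma,\ Y'\in I_{\gamma'},\ \|Y\|,\|Y'\|\le1\}.$$
The *profile* of a path $w$ is the finite vector $z_w(\gamma,\gamma')=\log\|B_w\|_{\gamma,\gamma'}$, indexed by all $k$ and all compatible pairs. The $B_w$ are bounded and $B_v^{\pm1}\in\mathcal A$, so
$$-C(1+|w|)\le z_w\le C,\qquad|z_{wv}-z_w|\le C|v|.\tag{2}$$

A *limit target* is a pair $(\alpha,z)$ with $\alpha>0$ and $z=\lim_i z_{\vartheta_i}/n_i$, where:

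- $n_i\to\infty$ and $q_{n_i}=O(n_i)$;
- $\vartheta_i$ is a path with label $\mathbf j_{n_i}|(q_{n_i}+\alpha n_i)$;
- the initial vertex of $\vartheta_i$ can be reached from $1$ in exactly $n_i$ steps.

### Schedules

A *schedule* $\omega$ is a right-continuous step function from $[0,\infty)$ to a finite set of ergodic measures on $X$, with finitely many steps in each bounded interval. For a chain $\gamma=(a_1,\dots,a_D)$ define
$$\Lambda_\gamma(p,t)=\max_{p=\tau_0\le\dots\le\tau_D=t}\ \sum_{j=1}^D\int_{\tau_{j-1}}^{\tau_j}\lambda_{a_j}(\omega(\tau))\,d\tau .$$
For a given $s$, define
$$\begin{aligned}E(p,t)&=\int_p^th(\omega)+\sum_kr_k\max_\gamma\Lambda_\gamma(p,t),\\
E(p,n\,|\,z\,|\,n',t)&=\int_{[p,n]\cup[n',t]}h(\omega)+\sum_kr_k\max_{\gamma,\gamma'}\big[\Lambda_\gamma(p,n)+z(\gamma,\gamma')+\Lambda_{\gamma'}(n',t)\big].\end{aligned}\tag{3}$$
The maxima run over the chains, respectively the compatible pairs, of $\mathcal A_k$. Informally, $E$ is the logarithm of the total $\phi^s$-weight of the words that follow the schedule. In the second expression they also pass through a target with profile $z$.

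An *excursion* is a triple $(\omega,\alpha,z)$ such that $(\alpha,z)$ is a limit target and $\omega$ is a schedule with
$$\int_0^1\ell(\omega)<\alpha,\qquad\omega(t)=\omega(0)\ \text{ for all large }t.$$
With the convention $\sup\emptyset=0$, we define
$$\boxed{\,s_*=\sup\big\{s:\text{some excursion has }E(0,t)\ge0\text{ for }t\le1\text{ and }E(0,1|z|1,t)\ge0\text{ for }t\ge1\big\}.}\tag{4}$$

We shall use two elementary properties.

**(E1)** For $p\le p'\le t$ we have $\Lambda_\gamma(p,t)\le\Lambda_\gamma(p,p')+\Lambda_\gamma(p',t)$, and likewise for $E$. The quantities in (3) are Lipschitz in the time variables and in $z$, uniformly in $\omega$.

**(E2)** Suppose $[p,t]$ is cut into intervals of lengths $t_1,\dots,t_m\ge0$ on which $\omega$ equals $\nu_1,\dots,\nu_m$. Then
$$\Lambda_\gamma(p,t)=\max_{j(1)\le\dots\le j(m)}\sum_it_i\lambda_{a_{j(i)}}(\nu_i).$$
Indeed, on each interval one may use only the best of the indices that a given partition uses there. In particular, $t\mapsto E(0,t)$ is convex on every interval on which $\omega$ is constant.

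## 3. Five lemmas

**Lemma 1.** *If $|w|=n$, then $B_w$ is a sum of at most $C(n+1)^D$ terms with the following property. For some chain $\gamma=(a_j)$ and some splitting $w=w_1\cdots w_D$, the term lies in $I_\gamma$ and has norm at most $C\exp\sum_j\psi_{a_j}(w_j)$.*

*Proof.* Write the matrix of each edge $e$ as $\sum_a\rho_a(e)+J_e$ with $J_e\in J$, and expand the product. Terms with $D$ factors from $J$ vanish. The others have the form
$$\rho_{a_1}(w_1)J_{e_1}\rho_{a_2}(w_2)\cdots J_{e_{m-1}}\rho_{a_m}(w_m),\qquad w=w_1e_1w_2\cdots w_m,\quad m\le D,$$
where in this display the $e_j$ are edges. Such a term lies in $I_{(a_1,\dots,a_m)}$. Absorb each of these edges into the preceding subpath at bounded cost. Then pad with empty paths and repetitions of $a_m$. ∎

**Lemma 2.** *Let $W_i$ be nonempty sets of paths of length $n_i\to\infty$. Suppose that $n_i^{-1}\log\#W_i\to\bar h$, and that the averages over $W_i$ of $\ell/n_i$ and $\psi_a/n_i$ tend to $\bar\ell$ and $\bar\psi_a$. Then there are finitely many ergodic $\nu_j$, and weights $t_j>0$ with sum $1$, such that*
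$$\sum t_jh(\nu_j)\ge\bar h,\qquad\sum t_j\ell(\nu_j)=\bar\ell,\qquad\sum t_j\lambda_a(\nu_j)\ge\bar\psi_a\ \text{ for all }a.$$

*Proof.* Choose one point in each cylinder $[w]$, $w\in W_i$, and let $m_i$ be the uniform measure on these points. Let $\nu$ be a limit point of $n_i^{-1}\sum_{j<n_i}\sigma^j_*m_i$. Misiurewicz's argument [W, proof of Theorem 8.6] gives $h(\nu)\ge\bar h$, and (1) gives $\ell(\nu)=\bar\ell$. Subadditivity gives, for each $q$,
$$\psi_a(y|n)\le\frac1q\sum_{j<n}\psi_a((\sigma^jy)|q)+Cq .$$
Integrating, and letting first $i$ and then $q$ tend to infinity, we get $\lambda_a(\nu)\ge\bar\psi_a$, as in [CFH].

The vector $(h,\ell,(\lambda_a)_a)(\nu)$ is the mean of its values on the ergodic components of $\nu$. In finite dimensions, such a mean is a finite convex combination of those values. ∎

We need a standard fact about bounded cocycles with bounded inverses over an ergodic system.

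**(T)** *The Lyapunov exponents of a block triangular cocycle are those of its diagonal blocks, with multiplicity.*

(Erasing the off-diagonal blocks cannot increase the growth rate of any exterior power. It cannot decrease it either, by upper semicontinuity, because the diagonal part is a uniform limit of conjugates of the cocycle.)

The next lemma recovers $e_a$ from a typical product at the optimal cost, even if other blocks grow faster. Put
$$\kappa_a(w)=\inf\Big\{\sum_l\|Y_l\|\|Y_l'\|:\ e_a=\sum_lY_lB_wY_l',\ \ Y_l,Y_l'\in\mathcal A\Big\}.$$
This is finite because $B_w$ is invertible in $\mathcal A$.

**Lemma 3.** *If $\nu$ is ergodic, then $\log\kappa_a(y|n)\le-n\lambda_a(\nu)+o(n)$ for $\nu$-almost every $y$.*

*Proof.* Write $\lambda=\lambda_a(\nu)$. By Kingman's theorem, $\psi_a(y|n)=n\lambda+o(n)$.

Apply Oseledets' theorem to the cocycle $Y\mapsto YB_{y|n}$ on $\mathcal A$, and let $L(y)$ be the space of vectors with exponent at most $\lambda$. The subspace $\ker\rho_a$ is invariant, and all exponents on the quotient $\mathcal S_a$ are at most $\lambda$. By (T),
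$$\dim L(y)=\dim(L(y)\cap\ker\rho_a)+\dim\mathcal S_a .$$
So $\rho_a$ maps $L(y)$ onto $\mathcal S_a$. Thus there is $Y=Y(y)$ with $\rho_a(Y)=e_a$ and $\|YB_{y|n}\|\le e^{n\lambda+o(n)}$.

By the singular value decomposition, there are $Y_l,Y_l'\in\mathcal S_a$ with $\sum_lY_l\rho_a(y|n)Y_l'=e_a$ and $\sum_l\|Y_l\|\|Y_l'\|\le Ce^{-\psi_a(y|n)}$. Then
$$\sum_lY_lYB_{y|n}Y_l'=e_a+\zeta=(1+\zeta)e_a,$$
where $\zeta\in Je_a$ and $\|\zeta\|\le e^{o(n)}$. Multiply on the left by $(1+\zeta)^{-1}=\sum_{j<D}(-\zeta)^j$, whose norm is at most $e^{o(n)}$. ∎

The last two lemmas rest on the following observation.

**(Z)** *Let $V$ be an irreducible subvariety of an affine variety, contained in the Zariski closure of a set $Z$. Let $\mathcal F_1,\dots,\mathcal F_M$ be finite-dimensional normed spaces of vector-valued regular functions, in which no nonzero element vanishes identically on $V$. Then there are a finite set $Z_0\subset Z$ and $c>0$ such that, for any $F_i\in\mathcal F_i$, some $g\in Z_0$ satisfies $\|F_i(g)\|\ge c\|F_i\|$ for all $i$.*

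Indeed, for unit vectors $F_i$, the Zariski open set on which no $F_i$ vanishes meets $V$, so it meets $Z$. The same point of $Z$ serves for all nearby tuples $(F_i)$, and the product of the unit spheres is compact.

**Lemma 4.** *Given $m$ and $M$, there are $K$ and $c>0$ with the following property. Let $w_0,\dots,w_m$ be paths, with at most $M$ of their prefixes marked. Then there are paths $c_1,\dots,c_m$ of length at most $K$ such that $w_0c_1w_1\cdots c_mw_m$ is a path and, for every $k$ and every marked prefix $v$ of any $w_j$,*
$$\|B_{w_0c_1\cdots w_{j-1}c_jv}\|\ge c\sup_{Y_i\in\mathcal A,\ \|Y_i\|\le1}\|B_{w_0}Y_1\cdots B_{w_{j-1}}Y_jB_v\|.\tag{5}$$

*Proof.* The supremum is the norm of a multilinear map on $\mathcal A^j$. Since $\wedge^kG^0$ spans $\mathcal A$, a nonzero multilinear map gives a nonzero regular function on $V=(G^0)^m$. Apply (Z), taking for $Z$ the tuples of matrices of paths with the required endpoints. There are only finitely many choices of endpoints and of the indices $j$ of the marks. ∎

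Moving targets must be hit at exact times, so we also need connecting paths of prescribed length. Let $\varpi$ be the period of the graph. The lengths of paths between two given vertices lie in one residue class modulo $\varpi$, and include all large members of that class.

**Lemma 5.** *Given $M$, there is $K_0$ with the following property. Let $w,w'$ be paths, with at most $M$ prefixes of $w'$ marked. Let $K'\ge K_0$ lie in the residue class of paths from the end of $w$ to the start of $w'$. Then some such path $c'$ of length exactly $K'$ satisfies*
$$\psi_a(wc'v)\ge\psi_a(w)+\psi_a(v)-C(K',M)$$
*for all $k$, all $a$ and all marked $v$.*

*Proof.* Fix a nonempty loop $o$ at the initial vertex of $w'$. Let $\Gamma$ be the set of loops at this vertex whose lengths are multiples of $|o|$. The closure of $\{A_u:u\in\Gamma\}$ contains all $|o|$-th powers in $G^0$. These fill a Euclidean neighbourhood of the identity, so the closure is $G^0$. Put
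$$Z=\{A_uA_o^{-|u|/|o|}:u\in\Gamma\}.$$

For $u\in\Gamma$ we have $A_u\overline ZA_o^{-|u|/|o|}\subset\overline Z$. Equality holds because the Zariski topology is Noetherian. Thus $A_u\overline Z$ depends only on $|u|$, and in particular $A_{uu'}\overline Z=A_{u'u}\overline Z$. The left stabiliser of $\overline Z$ is closed, so it contains the connected group $V=[G^0,G^0]$. As $1\in Z$, we get $V\subset\overline Z$.

The group $\rho_a(\wedge^kG^0)$ is connected and acts irreducibly. It is therefore reductive, and is the product of its derived group and a group of scalars. Hence $\rho_a(\wedge^kV)$ spans $\mathcal S_a$. So (Z) applies to $M$ linear maps on each $\mathcal S_a$, and gives a finite set $Z_0\subset Z$.

Appending $o$ to $u$ does not change $A_uA_o^{-|u|/|o|}$. We may therefore represent all elements of $Z_0$ by loops $u$ of a common length $m|o|$. For large $K'$, choose a connecting path $c_0$ of length $K'-m|o|$. The linear map
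$$Y\mapsto\rho_a(wc_0)\,Y\,\rho_a(o^mv)$$
on $\mathcal S_a$ has norm $\exp(\psi_a(wc_0)+\psi_a(o^mv))$. Its value at the element represented by $u$ is $\rho_a(wc_0uv)$. Take $c'=c_0u$, with $u$ supplied by (Z). ∎

## 4. The upper bound

**Proposition 6.** *If $0\le s<\dim_{\mathcal M}R$, then some excursion satisfies $E(0,t)>0$ for $0<t\le1$ and $E(0,1|z|1,t)>0$ for $t\ge1$.*

*Proof.* Choose $s'>s$ with $\mathcal M^{s'}(R)>0$, and define $\epsilon$ by $\beta^{s'-s}=e^{-4\epsilon}$. Let $\eta>0$ be small compared with $\epsilon$. The constants $C$ below depend neither on $\eta$ nor on the block length $b$.

**Step 1: a schedule for each point.** The vectors $|w|^{-1}(\ell(w),(\psi_a(w))_a)$ lie in a bounded set. Cover it by finitely many disjoint cubes $Q$ of side $\eta/2$. Let $W_{Q,b}$ be the set of paths of length $b$ whose vector lies in $Q$. Discard the cubes for which this set is empty for all large $b$.

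For each remaining $Q$, apply Lemma 2 along a suitable sequence realising $\limsup_bb^{-1}\log\#W_{Q,b}$. This gives a step function $\omega_Q$ on $[0,1)$, with ergodic values, such that for all large $b$ and all $w\in W_{Q,b}$,
$$\frac{\log\#W_{Q,b}}b\le\int h(\omega_Q)+\eta,\quad\frac{\psi_a(w)}b\le\int\lambda_a(\omega_Q)+\eta,\quad\Big|\frac{\ell(w)}b-\int\ell(\omega_Q)\Big|\le\eta.$$
Fix such a $b$, so large that there are at most $e^{\eta b}$ cubes and (1) holds for all $n\ge b$.

Cut $x\in\Sigma$ into paths of length $b$. Let $\omega_x$ be the concatenation of the corresponding functions $\omega_Q$, each dilated by $b$. Then
$$\psi_a(x[p,t])\le\int_p^t\lambda_a(\omega_x)+\eta(t-p)+Cb,\tag{6}$$
$$\int_0^n\ell(\omega_x)\le\ell(x|n)+3\eta n+O(1).\tag{7}$$
Until further notice, $E$ refers to $\omega_x$.

**Step 2: a covering argument.** Call $n$ a *hit* of $x$ if $\sigma^nx\in[\theta(x|n)]$. For a hit $n$, put
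$$n'=n+|\theta(x|n)|,\qquad z_n=z_{x[n,n']},\qquad E_n(t)=E(0,n|z_n|n',t)\quad(t\ge n').$$

Fix a large integer $t$. The number $E_n(t)$ is determined by the cubes of the first $\lceil t/b\rceil$ blocks, the integers $n,n'\le t$, and the vertex at time $n$. There are at most $e^{2\eta t}$ choices of these data.

Fix one choice. It determines $x[n,n']$, so the number of possible words $x|t$ is at most
$$\exp\Big(\int_{[0,n]\cup[n',t]}h(\omega_x)+\eta t+Cb\Big).$$
Expand $B_{x[0,n]}$ and $B_{x[n',t]}$ by Lemma 1, and use (6). This gives
$$\log\|B_{x|t}\|\le\max_{\gamma,\gamma'}\big[\Lambda_\gamma(0,n)+z_n(\gamma,\gamma')+\Lambda_{\gamma'}(n',t)\big]+2\eta t .$$
Thus the sum of $\phi^s(x|t)$ over these words is at most $\exp(E_n(t)+C\eta t)$. The same argument without a hit gives the bound $\exp(E(0,t)+C\eta t)$.

Call a word of length $t$ *bad* if it equals $x|t$ for some $x$ such that $E(0,t)\le2\epsilon t$, or $E_n(t)\le2\epsilon t$ for some hit with $n'\le t$. For small $\eta$ and large $t$,
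$$\sum_{u\text{ bad},\ |u|=t}\phi^{s'}(u)\le e^{(-4\epsilon+2\epsilon+C\eta)t}\le e^{-\epsilon t}.$$
So the points with infinitely many bad prefixes form an $\mathcal M^{s'}$-null set. Fix $x\in R$ outside it. By (E1), for all sufficiently large real $t$ and all hits with $n'\le t$,
$$E(0,t)\ge\epsilon t,\qquad E_n(t)\ge\epsilon t.\tag{8}$$

**Step 3: the limit target.** By (2) and (8), large hits satisfy $\epsilon n'\le E_n(n')\le Cn$. Hence $n'=O(n)$ and $q_n=O(n)$ along the hits.

Choose a sequence of hits along which $\ell(x|n)/n\to\alpha_0$, and put $\alpha=\alpha_0+4\eta$. Extend $x[n,n']$ to the path labelled $\mathbf j_n|(q_n+\alpha n)$. By (2), a subsequence gives a limit target $(\alpha,z)$, and $|nz-z_n|\le C\eta n$ for large $n$ in this subsequence.

**Step 4: closing the schedule.** Call $p$ a *ladder time* if $E(0,t)>E(0,p)$ for all $t>p$. Since $E(0,t)\to\infty$, the last minimiser of $E(0,\cdot)$ on any closed half-line is a ladder time. As $\omega_x$ has finitely many values, there is $\nu$ such that $\omega_x(p)=\nu$ for an unbounded set of ladder times.

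Fix one such time $p$. Next choose a large hit $n$ from the subsequence in Step 3. Finally choose another such ladder time $p'$, much larger than $n'$. Modify the schedule by setting it equal to $\nu$ on $[p',\infty)$, and let $E$ now refer to the modified schedule.

The schedule is unchanged on $[0,p']$ and on a short interval to the right of $p'$, where $E(0,t)>E(0,p')$. By (E2), $E(0,\cdot)$ is convex on $[p',\infty)$. Therefore
$$E(0,t)\ge E(0,p')\ge\epsilon p'\qquad(t\ge p').\tag{9}$$

We now check four inequalities.

- By (7), $\int_p^n\ell(\omega_x)<\alpha(n-p)$ if $n$ is large.
- For $p<t\le n$, (E1) gives $E(p,t)\ge E(0,t)-E(0,p)>0$.
- For $n'\le t\le p'$, (E1) and (8) give
$$E\big(p,n\,|\,(n-p)z\,|\,n',t\big)\ge\epsilon n-C\eta n-O(1)>0,$$
where the $O(1)$ term depends only on $p$ and $z$.
- Let $t\ge p'$. Every chain $\gamma'$ forms a compatible pair $(\gamma,\gamma')$ with the constant chain $\gamma$ at its first entry. So by (E1) and (9),
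$$E\big(p,n\,|\,(n-p)z\,|\,n',t\big)\ge E(n',t)-O(n)\ge\epsilon p'-O(n)>0 .$$

Delete the time intervals $[0,p)$ and $[n,n')$, and rescale time by $1/(n-p)$. The resulting schedule starts and ends with $\nu$. Together with $(\alpha,z)$, it is the required excursion. ∎

## 5. The lower bound

**Proposition 7.** *If an excursion $(\omega,\alpha,z)$ satisfies the inequalities in (4) for some $s>0$, then $\dim_{\mathcal M}R\ge s$.*

*Proof.* Let $\omega$ take the values $\nu_1,\dots,\nu_m=\nu_1$ for durations $t_1,\dots,t_{m-1}>0$ and $t_m=\infty$. After splitting a step if necessary, $t_1+\dots+t_{m_0}=1$ for some $m_0<m$. Let $n_i$ and $\vartheta_i$ define the limit target.

Fix a small $\delta>0$, with $t_j<1/(2\delta)$ for $j<m$. Below, $C$ may depend on the excursion and on $\sup_i|\vartheta_i|/n_i$, but not on $\delta$. Pass to a subsequence with $n_{i+1}/n_i\to\infty$, sparse enough and starting late enough that all lengths below are positive. Put $n_i^*=\lfloor\sqrt{n_in_{i+1}}\rfloor$.

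**Step 1: samples.** Apply Lemma 3 and the theorems of Shannon–McMillan–Breiman, Birkhoff, Kingman and Egorov. For each $\nu=\nu_j$ we obtain a set of positive measure on which, uniformly over prefixes $v$,
$$\begin{aligned}\log\nu[v]&=-|v|h(\nu)+o(|v|),&\ell(v)&=|v|\ell(\nu)+o(|v|),\\\psi_a(v)&=|v|\lambda_a(\nu)+o(|v|),&\log\kappa_a(v)&\le-|v|\lambda_a(\nu)+o(|v|).\end{aligned}\tag{10}$$
A *$\nu$-sample* is a prefix, of prescribed length, of a point drawn from the normalised restriction of $\nu$ to this set.

Take independent $\nu_j$-samples $w_{i,j}$, for $i\ge1$ and $1\le j\le m$, with lengths
$$|w_{i,1}|=t_1n_i+o(n_i),\qquad|w_{i,j}|=\lfloor t_jn_i\rfloor\ \ (1<j<m),\qquad|w_{i,m}|=n_i^* .$$
The first length is deterministic and is specified in Step 2.

**Step 2: a random point of $R$.** In each $w_{i,j}$, mark the prefixes whose lengths are multiples of $\lfloor\delta n_i\rfloor$ and at most $n_i/\delta$. This includes the empty prefix. The number of marks is bounded independently of $i$. Use Lemma 4 to join
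$$w_{i,1},\dots,w_{i,m_0},\ \vartheta_i,\ w_{i,m_0+1},\dots,w_{i,m}$$
into a path $\Pi_i$, using $m$ connectors of length at most $K$.

Next form $x=c_1'\Pi_1c_2'\Pi_2\cdots$, starting at the vertex $1$. The connector $c_{i+1}'$ comes from Lemma 5, applied to $w_{i,m}$ and $w_{i+1,1}$. For this application, mark the prefixes of $w_{i+1,1}$ whose lengths are multiples of $\lfloor\delta n_i^*\rfloor$ and at most $n_i^*/\delta$. Let $K_0$ be the constant of that lemma.

We arrange that exactly $n_i$ letters precede $\vartheta_i$. Put $n_0=0$. Choose $|w_{i,1}|$ so that the letters from the start of $\vartheta_{i-1}$ (of $x$, if $i=1$) to the start of $\vartheta_i$, connectors excluded, number
$$n_i-n_{i-1}-K_0-mK.$$
At most $m$ connectors from Lemma 4 lie in this stretch. So the length required of $c_i'$ lies in $[K_0,K_0+mK]$. It is in the correct residue class, because the initial vertex of $\vartheta_i$ can be reached from $1$ in $n_i$ steps. Thus Lemma 5 applies. For $c_1'$ take any connecting path of the required length.

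By (10) and asymptotic additivity, for large $i$,
$$\ell(x|n_i)=n_i\int_0^1\ell(\omega)+o(n_i)<\alpha n_i.$$
So $\theta(x|n_i)$ is a prefix of the label of $\vartheta_i$, and $x\in R$. Let $\mathfrak m$ be the law of $x$.

**Step 3: masses of cylinders.** Let $t_1n_i/2\le n<t_1n_{i+1}/2$. Let $n_it(n)$ be the number of positions up to $n$ that are not in $\vartheta_i$, and put
$$\mathsf H_n=n_i\int_0^{t(n)}h(\omega).$$
There are $e^{O(i)}=e^{o(n)}$ possibilities for the lengths of the connectors up to $c_{i+1}'$. Given these lengths, the word $x|n$ determines the parts of $w_{i,1},\dots,w_{i,m},w_{i+1,1}$ that it contains. By independence and (10),
$$\log\mathfrak m[x|n]\le-\mathsf H_n+o(n).\tag{11}$$

**Step 4: singular values at the marks.** Let $v$ be a prefix of $w_{i,j}$ that was marked for Lemma 4. Let $u$ be the prefix of $\Pi_i$ ending with $v$, and let $t=t_1+\dots+t_{j-1}+|v|/n_i$. We claim that
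$$\log\phi^s(u)\ge-n_i\int_0^th(\omega)-o(n_i).\tag{12}$$

Suppose $j>m_0$, and fix $k$. By (E2), the $k$-th maximum in $E(0,1|z|1,t)$ has the form
$$L_k=\sum_{l<j}t_l\lambda_{a_l}(\nu_l)+\frac{|v|}{n_i}\lambda_{a_j}(\nu_j)+z(\gamma,\gamma'),$$
where $I_{(a_1,\dots,a_{m_0})}\supset I_\gamma$ and $I_{(a_{m_0+1},\dots,a_j)}\supset I_{\gamma'}$.

Replacing a factor $B_w$ by $e_a$ multiplies the supremum in (5) by at most $\kappa_a(w)$. Make this replacement in each of the $j$ sample factors. The result is
$$\sup\|e_{a_1}Y_1\cdots e_{a_{m_0}}Y_{m_0}\,B_{\vartheta_i}\,Y_{m_0+1}e_{a_{m_0+1}}\cdots Y_je_{a_j}\|\ \ge\ c\,\|B_{\vartheta_i}\|_{\gamma,\gamma'} .$$
This inequality holds because both sides are seminorms in $B_{\vartheta_i}$, and the kernel of the first is contained in that of the second.

By (5) and (10), we obtain $\log\|B_u\|\ge n_iL_k-o(n_i)$. Multiply by $r_k$, sum over $k$, and use $E(0,1|z|1,t)\ge0$. This proves (12). For $j\le m_0$ the argument is the same without the target factor, using $E(0,t)\ge0$.

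**Step 5: singular values at all times.** For $n$ as in Step 3, we claim that
$$\log\phi^s(x|n)\ge-\mathsf H_n-C\delta n-o(n).\tag{13}$$
Adding or deleting a letter at either end of a word changes $\log\phi^s$ and each $\psi_a$ by at most $C$. Only $o(n_i)$ letters precede $\Pi_i$. There are three cases.

*Position $n$ lies in $\vartheta_i$.* Then $t(n)=1$. Since $\phi^s$ decreases when a word is extended, (13) follows from (12) for the empty prefix of $w_{i,m_0+1}$.

*Position $n$ is outside $\vartheta_i$ and not beyond the first $n_i/\delta$ letters of $w_{i,m}$.* Then it is within $\delta n_i+K$ of a mark, and (13) again follows from (12).

*Position $n$ is further on.* Delete the $O(n_i)\le C\delta n$ letters before $w_{i,m}$. What remains is a prefix $v$ of $w_{i,m}c'_{i+1}w_{i+1,1}$. It satisfies, for all $a$,
$$\psi_a(v)\ge|v|(\lambda_a(\nu_1)-C\delta)-o(|v|).$$
For $|v|\le n_i^*$ this is (10). For $n_i^*<|v|\le n_i^*/\delta$ it follows from (10) and Lemma 5 at the nearest mark. For longer $v$, delete $w_{i,m}c'_{i+1}$ and apply (10) to the rest.

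Now $E(0,t_1)\ge0$ means that $h(\nu_1)+\sum_kr_k\max_a\lambda_a(\nu_1)\ge0$. Hence
$$\log\phi^s(v)\ge-|v|h(\nu_1)-C\delta n-o(n).$$
Since $|v|h(\nu_1)\le\mathsf H_n+o(n)$, this proves (13).

All the estimates are uniform in the samples. By (11) and (13), $\mathfrak m[u]\le e^{C\delta|u|}\phi^s(u)$ for all long words $u$. Given $0\le s''<s$, choose $\delta$ with $e^{C\delta}\beta^{s-s''}\le1$. Then $\mathfrak m[u]\le\phi^{s''}(u)$ for long $u$, so $\mathcal M^{s''}(R)\ge1$. ∎

Propositions 6 and 7, together with the theorem of Feng, Lo and Ma, prove **Theorem A**.

## 6. Proof of Theorem B

We know that $s_*=\dim_{\mathcal M}R\le s_0$. Let $0<s<s_0$. Comparing with an exponent between $s$ and $s_0$ shows that $P^*(s)>3\epsilon$ for some $\epsilon>0$. Choose $n_i\to\infty$ along which the sum defining $P^*(s)$ is at least $e^{3\epsilon n_i}$. That sum is at most $N^{n_i}\beta^{s\lfloor q_{n_i}\rfloor}$, so $q_{n_i}=O(n_i)$.

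Complete reducibility implies that $G^0$ is reductive. Its exterior power representations are therefore completely reducible, and $J=0$ for every $k$. Hence
$$\log\phi^s(w)=\max_\Psi\Psi(w)+O(1),$$
where $\Psi$ ranges over the finitely many subadditive functions $\sum_kr_k\psi_{a_k}$, with one index $a_k$ for each $k$. Writing $a$ also for the constant chain, we have $\|B\|_{a,a}\asymp\|\rho_a(B)\|$.

Sort the words $u$ of length $n_i$ according to their final vertex, a maximising $\Psi$ for $u\theta(u)$, and the integers $|\theta(u)|$, $\lfloor\ell(u)\rfloor$, $\lfloor\Psi(u)\rfloor$. There are polynomially many classes. Along a subsequence, we thus obtain one $\Psi$, and classes $W_i$ with a common target path $\vartheta_i^0$, such that
$$\log\#W_i+\Psi(w)+\Psi(\vartheta_i^0)\ge2\epsilon n_i\qquad(w\in W_i).$$

Apply Lemma 2 along a further subsequence, obtaining $\nu_j$ and $t_j$. Put $U_j=h(\nu_j)+\sum_kr_k\lambda_{a_k}(\nu_j)$. Take $\alpha$ slightly larger than $\sum t_j\ell(\nu_j)$, and extend $\vartheta_i^0$ to the path labelled $\mathbf j_{n_i}|(q_{n_i}+\alpha n_i)$. By (2), a subsequence gives a limit target $(\alpha,z)$ with
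$$\sum_jt_jU_j+\sum_kr_kz(a_k,a_k)\ge\epsilon,\qquad z\le0 .$$

Order the measures so that $U_1\ge U_2\ge\cdots$. Then $U_1>0$. Let $\omega$ run through the $\nu_j$ for durations $t_j$ on $[0,1)$, and equal $\nu_1$ afterwards.

On $[0,1]$, the constant chains bound $E(0,t)$ below by a concave function that vanishes at $0$ and is positive at $1$. For $t\ge1$ they give $E(0,1|z|1,t)\ge\epsilon+(t-1)U_1>0$. Thus $s\le s_*$. ∎

## 7. Proof of Theorem C

### Typical centres

**Proposition 8.** *In the fixed-centre case, for $\mu$-almost every $\mathbf j$, the limit targets are exactly the pairs $(\alpha,\alpha z^{\tilde\mu})$. Here $\alpha>0$, $\tilde\mu$ is an ergodic lift of $\mu$ to $X$, and*
$$z^{\tilde\mu}(\gamma,\gamma')=\max\{\lambda_a(\tilde\mu):I_\gamma e_aI_{\gamma'}\ne0\}.$$
*For such a target, $E(0,1|z|1,t)$ is computed as follows: insert into $\omega$, at time $1$, a step $\tilde\mu$ of duration $\alpha$ whose entropy is counted as zero, and evaluate $E(0,t+\alpha)$.*

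*Proof.* Let $U=I_{\gamma'}(\wedge^k\mathbb C^d)$ and $U_0=\{v\in U:I_\gamma v=0\}$. The seminorm $\|\cdot\|_{\gamma,\gamma'}$ has the same kernel as the operator norm on the $\mathcal A$-module $U/U_0$, so the two are equivalent. The composition factors of this module are the $\rho_a$ for which $e_a$ acts nontrivially, that is, for which $I_\gamma e_aI_{\gamma'}\ne0$. By (T), for each ergodic $\tilde\mu$, almost every $y$ is generic for $\tilde\mu$ and satisfies $z_{y|n}/n\to z^{\tilde\mu}$. Call such points *$\tilde\mu$-typical*.

Fix one ergodic lift $\tilde\mu$. Left translations by $H$ commute with the shift on $X$. So for $\tilde\mu$-almost every $(\xi,\mathbf j)$ and every $g\in H$, the point $(g\xi,\mathbf j)$ is $g_*\tilde\mu$-typical. Thus, for $\mu$-almost every $\mathbf j$, every point over $\mathbf j$ is typical for some $g_*\tilde\mu$, and all these lifts occur. There are no other ergodic lifts, since any ergodic lift has a generic point over such a $\mathbf j$. Every vertex can be reached from $1$ at infinitely many times. This proves the first assertion.

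For $a\neq a'$ we have $e_a\mathcal Ae_{a'}\subset J$. So a sequence with nonzero ideal changes value fewer than $D$ times, and arises from a chain by deleting and repeating entries. By (E2), both expressions in the second assertion are therefore maxima over the same assignments of one index to each step, namely those with nonzero ideal. ∎

In particular, $s_*$ is the same for $\mu$-almost every $\mathbf j$. It is determined by $\ell$, entropies, the exponents $\lambda_a$ and the finite list of chains.

### The plane

Let the tuple be upper triangular and not simultaneously diagonalisable. The change of basis alters $\phi^s$ only by bounded factors.

Suppose $|a_i|\neq|c_i|$ for some $i$. Then a power of $T_i$ lies in $G^0$ and has distinct eigenvalues, so $\mathcal A_1$ contains its two spectral projections. If these spanned $\mathcal A_1$, the two eigenlines would be the only $G^0$-invariant lines. The group $G$ would permute them and fix the first, so the tuple would be diagonalisable. Hence $\mathcal A_1$ is the full upper triangular algebra, and its chains are $(1,1)$, $(1,2)$, $(2,2)$.

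Ergodic measures on $\Sigma$ have ergodic lifts, and lifting preserves entropy. We may therefore work on $\Sigma$. Insert the target step as in Proposition 8, and put $t_0=1+\alpha$. Let $F_j$ be the continuous function with $F_j(0)=0$ whose slope is $Z_j\le0$ on $[1,t_0]$, and $V_j(\nu)$ on any other step with measure $\nu$. Put $\Delta=F_1-F_2$. For the extended schedule, $E(0,t)$ equals
$$\mathcal E(t)=\max_{0\le u\le t}\big[F_1(u)+F_2(t)-F_2(u)\big]=F_2(t)+\max_{[0,t]}\Delta .$$
This also holds if $|a_i|=|c_i|$ for all $i$, since then $F_1=F_2$ and the choice of chain is irrelevant. The function $\mathcal E$ is nonincreasing on $[1,t_0]$. So the condition in (4) says that $\mathcal E\ge0$ everywhere.

**Sufficiency.** Suppose (a) or (b) holds at $s>0$. Decreasing $s$ slightly makes the inequalities strict. On the full shift, every invariant measure is a weak-* limit of ergodic measures whose entropies converge to its entropy. So we may take $\nu,\nu'$ ergodic. Choose $\alpha$ slightly larger than $\ell(\nu)$.

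In case (a), use the constant schedule $\nu$. Then $\mathcal E\ge F_j\ge0$.

In case (b), we have $V_1(\nu)>0$. Use $\nu$ before the target, then $\nu'$ for time $\tau$, then $\nu$ forever. On the first and last steps, $\mathcal E\ge F_1\ge0$. In between, $\mathcal E(t)\ge F_1(1)+F_2(t)-F_2(1)$. This piecewise affine function is positive at its nodes $1$, $t_0$ and $t_0+\tau$.

**Necessity.** Let $s<s_*$, and suppose that (a) fails for all measures. By Proposition 6, some excursion has $\mathcal E(t)>0$ for all $t>0$. The functions $V_j$ and $\ell$ are affine, so we may average $\omega$ over intervals. Averaging over $[0,1]$ gives $F_j(t_0)<0$ for $j=1,2$.

Let $t^*$ be the first zero of $F_1$ after $t_0$, if there is one. Otherwise let $t^*=t_0$. Let $u$ maximise $\Delta$ on $[0,t^*]$. Since $\Delta$ is affine on $[1,t_0]$, we may take $u\notin(1,t_0)$. We have $u>0$, because $\mathcal E(t_0)>0>F_2(t_0)$. Then $F_1(u)=\mathcal E(u)>0$, so $u\notin[t_0,t^*]$. Hence $0<u\le1$.

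Let $\nu$ be the average of $\omega$ on $[0,u]$. Since (a) fails for the average on $[u,1]$, and $\alpha>\int_0^1\ell(\omega)$, we get
$$F_1(u)+F_j(t_0)-F_j(u)\le u\big(V_1(\nu)+Z_j\ell(\nu)\big),\qquad j=1,2.\tag{14}$$
For $j=2$ the left side is $\mathcal E(t_0)>0$. This gives the first inequality of (b).

Suppose $t^*>t_0$, and let $\nu'$ be the average on $[t_0,t^*]$. Add $(t^*-t_0)V_j(\nu')$ to both sides of (14). The left side becomes $F_1(t^*)=0$ for $j=1$, and $\mathcal E(t^*)>0$ for $j=2$. So (b) holds with $\tau=(t^*-t_0)/u$.

Otherwise $F_1<0$ on $[t_0,\infty)$. The schedule ends with $\omega(0)$, so $V_1(\omega(0))\le0$. Since $\mathcal E>0$ near $0$, we have $V_2(\omega(0))>0$. Thus $\Delta<0$ just after $0$, whereas $\Delta(u)\ge0$. At the first positive zero $u_0\le u$ of $\Delta$, we have $F_1=F_2=\mathcal E>0$. The average $\nu'$ on $[0,u_0]$ therefore has $V_1(\nu')>0$ and $V_2(\nu')>0$. So (b) holds for large $\tau$. ∎

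## 8. Proof of Theorem D

We have $\beta\le(4/5)^4+b<1/2$. Take $\mu$ to be the point mass at $\mathbf j$, and note that $\ell(\nu)=1$ for all $\nu$. At $s=1/4$,
$$(a_i^s)=\big(\tfrac25,\tfrac45,\tfrac45\big),\qquad(c_i^s)=\big(\tfrac58,\tfrac5{64},\tfrac5{64}\big),\qquad\big((a_ic_i)^{s/2}\big)=\big(\tfrac12,\tfrac14,\tfrac14\big).$$
So $Z_1=\log\frac25$, $Z_2=\log\frac58$ and $Z_1+Z_2=-2\log2$. The variational principle gives, for all invariant measures,
$$V_1\le\log2,\qquad V_2\le\log\tfrac{25}{32},\qquad V_1+V_2\le0 .$$

Let $b>0$. The tuple is not completely reducible, since $T_3$ does not preserve the second eigenline of $T_1$. So Theorem C applies.

*The value of $s_*$.* At $s=1/4$, condition (a) fails, and the left sides of the last two inequalities in (b) have sum at most $0$. All these quantities decrease strictly in $s$. Hence $s_*\le1/4$.

Now let $\nu$ and $\nu'$ be the Bernoulli measures with weights $(\frac15,\frac25,\frac25)$ and $(\frac12,\frac14,\frac14)$. At $s=1/4$,
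$$V_1(\nu)+Z_1=-\log\tfrac54,\qquad V_1(\nu)+Z_2=\log\tfrac54,\qquad V_1(\nu')=-V_2(\nu')=\log\tfrac85 .$$
So (b) holds with $\tau=\log\frac54/\log\frac85$. Therefore $s_*=1/4$.

*The value of $s_0$.* Let $s\le1$. Since $\sum c_i^s\le\sum a_i^s$, expanding the entries of $T_u$ gives $\sum_{|u|=n}\|T_u\|^s\le Cn(\sum a_i^s)^n$. Also $\|T_1^n\|=c_1^n$. Conversely, if $u$ has length $n$ and ends in $3$, the upper right entry of $T_uT_1^n$ is at least $a_{u_1}\cdots a_{u_{n-1}}b\,c_1^n$. Hence the pressure exists as a limit, and
$$P^*(s)=\log\Big(c_1^s\sum_ia_i^s\Big)=\log\big(4^{-4s}+2\cdot2^{-4s}\big).$$
It vanishes when $2^{-4s}=\sqrt2-1$, which gives $s_0=\frac14\log_2(1+\sqrt2)$.

Finally, if $b=0$ the matrices are diagonal, and
$$P^*(\tfrac14)=\log\max\big(2\cdot\tfrac25,\ \tfrac{25}{32}\cdot\tfrac58\big)<0 .$$
By continuity of $P^*$, we get $s_*\le s_0<1/4$. ∎
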